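\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\bRic}{\overline{\Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tM}{\tilde M}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A Sharp Cosmological Singularity Theorem]{A Sharp Cosmological Singularity Theorem under the Null Energy Condition in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study spacetimes of dimension $n+2\ge4$ that satisfy the null energy condition and have a closed Cauchy hypersurface $M$ with infinite fundamental group. Let $c$ be the least trace of the second fundamental form of $M$ on a hyperplane, and let $\h$ be the Cheeger constant of the universal cover of $M$. If $c+\h>0$, we prove that some past-inextendible null geodesic from $M$ has affine length at most $n/(c+\h)$. The bound is sharp. It extends the singularity theorem of Galloway and Ling \cite{GL1} from dimension four to all dimensions. When the least affine length is $n/c$, we show that the universal cover is foliated by totally geodesic hypersurfaces. As a consequence, in a past null complete spacetime, a closed $n$-convex Cauchy hypersurface that is not totally geodesic has finite or virtually cyclic fundamental group.
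\end{abstract}

\maketitle

\section{Introduction}

Let $\bar M^{n+2}$, $n\ge2$, be a spacetime with a closed spacelike Cauchy hypersurface $M^{n+1}=(M,g,K)$. An old problem in cosmology is to decide when the expansion of $M$ forces a singularity in its past.

Hawking's theorem \cite{HE} does this under the strong energy condition, which a positive cosmological constant may violate. The \emph{null energy condition} (NEC), $\bRic(l,l)\ge0$ for all null $l$, is not affected by a cosmological constant. However, de Sitter space satisfies the NEC, expands, and is complete. So a singularity theorem under the NEC has to involve the topology of $M$.

Andersson and Galloway \cite{AG} treated Cauchy hypersurfaces with nontrivial homology in codimension one, by applying Penrose's theorem to an area minimizing hypersurface in a cyclic cover. In four dimensions, Galloway and Ling \cite{GL1} removed the homological hypothesis.

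\begin{theorem}[Galloway--Ling]\label{GL}
Let $\bar M^4$ satisfy the NEC and have a closed spacelike Cauchy surface $M^3$ with $K$ positive definite. Then $M$ is a spherical space, or $\bar M$ is past null geodesically incomplete.
\end{theorem}

Here $M^3$ is a spherical space exactly when $\pi_1(M)$ is finite. One says that $K$ is \emph{$n$-convex} if its trace on every tangent hyperplane of $M^{n+1}$ is nonnegative, and \emph{strictly $n$-convex} if these traces are positive. The borderline case of Theorem \ref{GL} was studied in \cite{LRSS}; related rigidity results are in \cite{GL2,GL3}.

\begin{theorem}[Ling--Rossdeutscher--Simon--Steinbauer]\label{LRSS}
Let $\bar M^4$ satisfy the NEC and have a closed spacelike Cauchy surface $M^3$ with $K$ $2$-convex. Then $\bar M$ is past null geodesically incomplete, or $M$ is a spherical space, or a finite cover of $M$ is a surface bundle over the circle with totally geodesic fibers.
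\end{theorem}

Both proofs need a closed minimal surface in a noncompact cover of $M$. This surface is supplied by deep results of $3$-manifold topology. They have no counterpart for $n\ge3$, where $\pi_1(M)$ can be any finitely presented group. To our knowledge, it has remained open whether an expanding Cauchy hypersurface with infinite fundamental group forces past null incompleteness in higher dimensions.

We settle this question without looking for a closed minimal or trapped hypersurface. The idea comes from Mendes' splitting theorems for marginally outer trapped surfaces \cite{Mendes}. There, $n$-convexity turns a bound on the null mean curvature of a family of hypersurfaces into a bound on their mean curvature. This bound is integrated by the first variation of volume, and the opposite null normal completes the case of equality. We apply the same scheme to a family of light fronts that exhausts the universal cover.

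Three numbers enter the statements. Let $u$ be the future unit normal of $M$. For a unit vector $v\in T_xM$, let
\[
\eta_v(s)=\exp_x\big(-s(u+v)\big),\qquad 0\le s<\ell(v),
\]
be the corresponding past-inextendible null geodesic. Put
\[
c=\min_{|v|=1}\tr_{v^\perp}K,\qquad
\ell=\inf_{|v|=1}\ell(v),\qquad
\h=\inf_\psi\frac{\int_{\tM}|\nabla\psi|}{\int_{\tM}|\psi|},
\]
where $\psi\ne0$ runs over the compactly supported Lipschitz functions on the universal cover $\tM$. Thus $\h$ is the Cheeger constant of $\tM$, and $\ell=\infty$ exactly when $\bar M$ is past null complete. We read $n/\infty$ as $0$.

The first theorem is an estimate for $\ell$.

\begin{theorem}[Theorem \ref{estimate}]\label{A}
Let $\bar M^{n+2}$ satisfy the NEC and have a closed spacelike Cauchy hypersurface $M$ with infinite fundamental group. Then
\begin{equation}\label{main}
c+\h\le\frac n\ell .
\end{equation}
In particular, $\bar M$ is past null geodesically incomplete if $K$ is strictly $n$-convex, or if $K$ is $n$-convex and $\pi_1(M)$ is not amenable.
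\end{theorem}

Equality holds for the expanding flat and hyperbolic Friedmann models of constant curvature, and for some contracting ones (Remark \ref{sharp}). For the flat model, \eqref{main} is the bound of Borde, Guth, and Vilenkin \cite{BGV}. The term $\h$ appears to be new also for $n=2$. It shows that a universe with nonamenable fundamental group has a past singularity even if it is slowly contracting. Theorem \ref{A} applies to future asymptotically de Sitter spacetimes with compact conformal infinity, since these contain Cauchy hypersurfaces with $K$ positive definite \cite{AG,GL1}.

By \eqref{main}, we always have $c\le n/\ell$. The second theorem describes equality in this bound. Below, $J=\bRic(u,\cdot)|_{TM}$.

\begin{theorem}[Theorem \ref{rigid}]\label{B}
Under the hypotheses of Theorem \ref{A}, suppose that $c=n/\ell$. Then $\pi_1(M)$ is amenable, and:
\begin{enumerate}
\item $\tM$ is foliated by complete totally geodesic hypersurfaces, with Lipschitz unit normal $\nu$. Moreover, $J=0$ and $K=\frac cn\,g+a\,\nu^\flat\otimes\nu^\flat$ for a function $a\ge0$.
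\item If $a\not\equiv0$, a finite cover of $M$ is diffeomorphic to $S^1\times\Sigma$ with $\Sigma$ closed and simply connected.
\item If $n=2$, then $M$ is finitely covered by $S^1\times S^2$, or $M$ is flat and $K=\frac c2\,g$.
\end{enumerate}
\end{theorem}

If $\bar M$ is past null complete, $K$ is $n$-convex and $\pi_1(M)$ is infinite, then \eqref{main} gives $c=0=n/\ell$. So Theorem \ref{B} has the following consequence.

\begin{corollary}\label{C}
Let $\bar M^{n+2}$ be past null complete and satisfy the NEC. Let $M$ be a closed spacelike Cauchy hypersurface with $K$ $n$-convex.
\begin{enumerate}
\item If $K$ has rank at least two at some point, then $\pi_1(M)$ is finite.
\item If $K\not\equiv0$, then $\pi_1(M)$ is finite or virtually $\Z$.
\item If $n=2$, then $M$ is a spherical space, or is finitely covered by $S^1\times S^2$, or is flat with $K=0$.
\end{enumerate}
\end{corollary}

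The three cases in (3) occur in de Sitter space, in the Nariai spacetime, and in static flat spacetimes. Thus (3) reduces the bundles of Theorem \ref{LRSS} to those that really occur. We leave two questions open. We do not treat equality in \eqref{main} when $\h>0$. And for $n\ge3$ and $a\equiv0$, we prove that $\pi_1(M)$ is amenable, but not that it is virtually abelian.

Besides \cite{Mendes}, the proofs borrow the use of light cones as support hypersurfaces from Galloway \cite{G00}, and the use of Alexandrov second derivatives on achronal boundaries from \cite{CDGH}. The averaging in Section \ref{equality} was suggested by the averaging of Busemann functions in Ledrappier and Wang \cite{LW}.

\section{Preliminaries}

From now on, $(\bar M^{n+2},\bar g)$ is a smooth connected time-oriented Lorentzian manifold that satisfies the NEC, and $M$ is a smooth closed spacelike Cauchy hypersurface. Our sign convention is $K(Y,Z)=\bar g(\bar\nabla_Yu,Z)$. With $\tau=\tr K$, the Codazzi equation gives
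\begin{equation}\label{codazzi}
J=\dv K-d\tau .
\end{equation}

By \cite{BS}, we may write $\bar M=\R\times M$ with $\bar g=-N^2dt^2+g_t$, so that all slices are Cauchy hypersurfaces and $M=\{t=0\}$. For $T>0$, let $\lambda_T(v)$ be the parameter at which $\eta_v$ crosses $\{t=-T\}$. It is smooth in $v$ and increases to $\ell(v)$ as $T\to\infty$. Put $\lambda_T=\min_v\lambda_T(v)$. Then
\begin{equation}\label{dini}
\lambda_T\nearrow\ell\quad\text{as }T\to\infty .
\end{equation}
Indeed, if $v$ is a limit point of minimizers as $T\to\infty$, then $\lambda_{T'}(v)\le\lim\lambda_T\le\ell$ for every $T'$. This also shows that $\ell=\ell(v)$ is attained.

We will need covers other than the universal one. So, from here on, $\tM\to M$ denotes any connected normal covering with infinite deck group $G$, and $\h$ is its Cheeger constant. We have $\h=0$ if and only if $G$ is amenable \cite{Brooks}. The slices $\tM_t$ of the covering spacetime $\R\times\tM$ are Cauchy hypersurfaces, and we identify $\tM$ with $\tM_0$. The sets $I^\pm$ and $J^\pm$ are taken in this spacetime. The numbers $c$, $\ell$ and $\lambda_T$ do not change under coverings.

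Let $\Sigma\subset\tM$ be a hypersurface with unit normal $\nu$, second fundamental form $A=\nabla\nu$ and mean curvature $H$. Put $l_\pm=u\pm\nu$. The null second fundamental form and null mean curvature with respect to $l_+$ are
\begin{equation}\label{theta}
\chi=K|_{T\Sigma}+A,\qquad\theta=\tr_\Sigma K+H\ge c+H .
\end{equation}
The geodesics $\eta=\eta_{\nu(x)}$, $x\in\Sigma$, generate a null hypersurface. Extend $\chi$ and $\theta$ along $\eta$, using the future-directed tangent $-\eta'$. Up to the first focal point, the Raychaudhuri equation reads
\begin{equation}\label{ray}
\frac{d\theta}{ds}=|\chi|^2+\bRic(\eta',\eta')\ge\frac{\theta^2}{n}.
\end{equation}
Hence
\begin{equation}\label{focus}
\theta(s)\le\frac{n}{s_0-s}\quad\text{on }[0,s_0),\qquad\text{if there is no focal point in }(0,s_0).
\end{equation}
Beyond a focal point, $\eta$ enters $I^-(\Sigma)$. Likewise, a null geodesic that continues beyond a pair of conjugate points is not achronal \cite[Chapter 10]{ON}.

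A set $E$ of locally finite perimeter is \emph{minimizing} if no compactly supported change decreases its perimeter. For such a set, $\partial E$ denotes the support of the perimeter measure $|D\one_E|$. We use the following standard facts \cite{Giusti,Simon}.

\begin{lemma}\label{gmt}
\begin{enumerate}
\item Let $E$ be minimizing. If $x\in\partial E$ lies on the boundary of a smooth open set contained in $E$ up to a null set, then $\partial E$ is a smooth minimal hypersurface near $x$.
\item A sequence of minimizing sets $E_i$ subconverges in $L^1_{loc}$ to a minimizing set $E$, and limits of points of $\partial E_i$ lie in $\partial E$. Near a smooth point of $\partial E$, the boundaries $\partial E_i$ are single graphs that converge smoothly.
\end{enumerate}
\end{lemma}

Part (1) is De Giorgi's regularity theorem, together with the fact that a minimizing cone contained in a half-space is a half-space.

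The last lemma of this section is the time-symmetric case of the foliation lemma used in \cite{G08,Mendes}.

\begin{lemma}\label{cmc}
Let $\Sigma$ be a closed connected two-sided minimal hypersurface with a positive Jacobi field. Then the normal graphs of constant mean curvature that are $C^{2,\alpha}$-close to $\Sigma$ form a smooth foliation of a neighborhood of $\Sigma$.
\end{lemma}

It follows from the inverse function theorem, applied to the map that sends a graph $w$ to $\int_\Sigma w$ and the mean-zero part of its mean curvature.

\section{The Estimate of the Affine Length}

This section contains the proof of \eqref{main}. We construct a proper function on $\tM$ whose level sets are light fronts, and bound their mean curvature in the sense of distributions.

Fix $T>0$ and $p\in\tM$, and let $f$ be the $g$-distance to $p$. Using the product structure, regard $f$ also as a function on $\tM_{-T}$. For $x\in\tM$ define
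\[
C_x=J^-(x)\cap\tM_{-T},\qquad\rho(x)=\min_{C_x}f .
\]
The set $C_x$ is compact. Since $[-T,0]\times M$ is compact, $C_x$ lies within a distance $D=D(T)$ of $x$. Hence $|\rho-f|\le D$. Put $\OO=\{f>D\}\subset\tM$. This open set has compact complement, and $\rho>0$ on it.

\begin{lemma}\label{front}
The function $\rho$ is locally semiconcave on $\OO$. For each $x\in\OO$ there is a unit vector $v\in T_x\tM$ with the following properties.
\begin{enumerate}
\item For $0<s\le\lambda_T$, we have $\rho\le\rho(x)$ on $J^+(\eta_v(s))\cap\tM$, and $\rho<\rho(x)$ on $I^+(\eta_v(s))\cap\tM$.
\item If $\rho$ is differentiable at $x$, then $\nabla\rho=|\nabla\rho|\,v$ and $|\nabla\rho|\ge1/C$, where $C$ does not depend on $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in C_x$ satisfy $f(z)=\rho(x)>0$. The function $f$ has no local minimum other than $p$. So $z$ is not an interior point of $C_x$, and $z\notin I^-(x)$. Therefore $z=\eta_v(\lambda_T(v))$ for some unit vector $v$ at $x$. It follows that, on $\OO$,
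\[
\rho(x)=\min\big\{f\big(\eta_w(\lambda_T(w))\big):w\in T_x\tM,\ |w|=1\big\}.
\]
The map $w\mapsto\eta_w(\lambda_T(w))$ is smooth, and $f$ is locally semiconcave away from $p$. Thus $\rho$ is locally a minimum of uniformly semiconcave functions, and is locally semiconcave.

If $y\in J^+(\eta_v(s))\cap\tM$, then $z\in C_y$, so $\rho(y)\le f(z)$. If $y\in I^+(\eta_v(s))\cap\tM$, then $z$ is an interior point of $C_y$, and the inequality is strict. This proves (1).

For small $s$, the set $I^+(\eta_v(s))\cap\tM$ is a smooth domain with outer normal $v$ at $x$. By (1), $\nabla\rho(x)$ is then a nonnegative multiple of $v$. To bound it from below, move $z$ a distance $\delta$ along a minimizing geodesic to $p$, and call the new point $z_\delta$. Null geodesics define a diffeomorphism between the bundles of null directions over $\tM_{-T}$ and over $\tM$. It commutes with $G$, so it is bi-Lipschitz. Hence a null geodesic from $z_\delta$ meets $\tM$ at a point $x_\delta$ with $d(x,x_\delta)\le C\delta$. Since $\rho(x_\delta)\le\rho(x)-\delta$, we obtain (2).
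\end{proof}

The unit vector field $X=\nabla\rho/|\nabla\rho|$ is therefore defined almost everywhere on $\OO$. Put
\[
\kappa_T=\frac n{\lambda_T}-c .
\]

\begin{proposition}\label{div}
We have $\dv X\le\kappa_T$ on $\OO$ in the sense of distributions.
\end{proposition}

\begin{proof}
By Alexandrov's theorem \cite{EG}, $\rho$ is twice differentiable at almost every $x\in\OO$. Fix such a point and let $v=X(x)$. By Lemma \ref{front}(1), $x\notin I^+(\eta_v(\lambda_T))$, so $\eta_v$ is achronal on $[0,\lambda_T]$. Let $0<s<\lambda_T$. Then no point of $\eta_v([0,s))$ is conjugate to $\eta_v(s)$. So, near $x$, the future light cone of $\eta_v(s)$ cuts $\tM$ in a smooth hypersurface $\Sigma_s$ with normal $v$ at $x$, whose first focal point along $\eta_v$ is the vertex. By \eqref{theta} and \eqref{focus}, the mean curvature of $\Sigma_s$ at $x$ is at most $n/s-c$.

By Lemma \ref{front}(1), the restriction of $\rho$ to $\Sigma_s$ has a maximum at $x$. Hence $\tr_{v^\perp}\nabla^2\rho\le(n/s-c)|\nabla\rho|$ at $x$. Letting $s\to\lambda_T$, we get
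\begin{equation}\label{ae}
\tr_{X^\perp}\nabla^2\rho\le\kappa_T|\nabla\rho|\quad\text{almost everywhere on }\OO .
\end{equation}

It remains to pass to distributions. Let $\psi\ge0$ be a test function supported in a coordinate chart in $\OO$, and let $\rho_i$ be mollifications of $\rho$. They are uniformly Lipschitz and their Hessians are uniformly bounded above. Their first and second derivatives converge almost everywhere to those of $\rho$. For $\delta>0$ put $W_i=(|\nabla\rho_i|^2+\delta^2)^{1/2}$ and $W=(|\nabla\rho|^2+\delta^2)^{1/2}$. The functions
\[
\dv\frac{\nabla\rho_i}{W_i}=\frac1{W_i}\Big(\Delta\rho_i-\frac{\nabla^2\rho_i(\nabla\rho_i,\nabla\rho_i)}{W_i^2}\Big)
\]
are bounded above uniformly in $i$. Fatou's lemma gives
\[
-\int\frac{\langle\nabla\rho,\nabla\psi\rangle}{W}\le\int\psi\Big(\frac{\tr_{X^\perp}\nabla^2\rho}{W}+\frac{\delta^2}{W^3}\nabla^2\rho(X,X)\Big).
\]
Now use \eqref{ae}, the upper bound on $\nabla^2\rho$ and the lower bound on $|\nabla\rho|$, and let $\delta\to0$. We obtain $-\int\langle X,\nabla\psi\rangle\le\kappa_T\int\psi$.
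\end{proof}

The estimate now follows by integrating between two fronts.

\begin{theorem}\label{estimate}
For every infinite normal covering $\tM\to M$ with Cheeger constant $\h$, we have $c+\h\le n/\ell$.
\end{theorem}

\begin{proof}
Put $\zeta_R=\min\{1,\max\{R+1-\rho,0\}\}$. Choose $R_0$ so large that $\zeta_{R_0}=1$ on a neighborhood of $\tM\setminus\OO$. For $R\ge R_0$, the function $\zeta_R$ is Lipschitz with compact support, and $\nabla\zeta_R=-|\nabla\zeta_R|X$ almost everywhere on $\OO$. Test Proposition \ref{div} with $\zeta_R-\zeta_{R_0}\ge0$:
\[
\int|\nabla\zeta_R|-\int|\nabla\zeta_{R_0}|\le\kappa_T\int(\zeta_R-\zeta_{R_0}).
\]
Since $\int|\nabla\zeta_R|\ge\h\int\zeta_R$, the quantity $(\h-\kappa_T)\int\zeta_R$ is bounded above independently of $R$. But $\int\zeta_R\to\infty$, because $\tM$ has infinite volume. Therefore $\h\le\kappa_T$. Let $T\to\infty$ and use \eqref{dini}.
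\end{proof}

\begin{remark}\label{sharp}
Consider $\bar g=-dt^2+r(t)^2g$ with $r(0)=1$ and $r'(0)=b$, on the maximal interval where $r>0$. Then $c=nb$, and the affine parameter of $\eta_v$ satisfies $ds=-r\,dt$. If $g$ is flat and $r=e^{bt}$ with $b\ge0$, then $\h=0$ and $\ell=1/b$. If $g$ is hyperbolic and $r''=(b^2-1)r$ with $b\ge-1$, then $\h=n$ and $\ell=1/(b+1)$. These spacetimes have constant curvature, so they satisfy the NEC. All of them give equality in \eqref{main}. The hyperbolic one with $b=-1$ is the contracting Milne universe, which is past complete. So the hypothesis $c+\h>0$ for incompleteness cannot be relaxed.
\end{remark}

\section{The Case of Equality}\label{equality}

Throughout this section we assume that
\begin{equation}\label{eq}
c=\frac n\ell .
\end{equation}
By Theorem \ref{estimate}, every infinite normal covering then has $\h=0$ and an amenable deck group. Also $0\le\kappa_T\to0$ as $T\to\infty$. Condition \eqref{eq} passes to finite covers of $M$.

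We begin with infinitesimal rigidity. As in \cite{Mendes}, the null normal $l_+$ gives part of the conclusion and $l_-$ gives the rest.

\begin{proposition}\label{inf}
Let $\Sigma\subset\tM$ be a minimal hypersurface with unit normal $\nu$. Suppose that no geodesic $\eta_{\nu(x)}$, $x\in\Sigma$, has a focal point of $\Sigma$ in $(0,\ell)$. Then $\Sigma$ is totally geodesic, and along $\Sigma$
\begin{equation}\label{form}
J=0,\qquad K=\frac cn\,g+a\,\nu^\flat\otimes\nu^\flat\quad\text{with }a\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{theta} and \eqref{eq}, $\theta(0)=\tr_\Sigma K\ge n/\ell$. Then \eqref{ray} gives $\theta(s)\ge n/(\ell-s)$, while \eqref{focus} gives the opposite inequality. So equality holds in \eqref{ray}, and on $\Sigma$
\[
\tr_\Sigma K=c,\qquad K|_{T\Sigma}+A=\frac cn\,g|_{T\Sigma},\qquad\bRic(l_+,l_+)=0 .
\]
The function $v\mapsto\tr_{v^\perp}K=\tau-K(v,v)$ on the unit sphere bundle thus attains its minimum at $\nu(x)$. Varying $v$ in the fiber, we see that $\nu$ is an eigenvector of $K$ for the largest eigenvalue. Moving $v$ by parallel transport in the direction $\nu$, we get $\nu(\tau)=(\nabla_\nu K)(\nu,\nu)$.

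Let $e_1,\dots,e_n$ be a local orthonormal frame of $\Sigma$. Use \eqref{codazzi} and differentiate $K(e_i,\nu)=0$ along $\Sigma$. Since $H=0$, this gives
\[
J(\nu)=\sum_i(\nabla_{e_i}K)(e_i,\nu)=H\,K(\nu,\nu)-\langle K|_{T\Sigma},A\rangle=|A|^2 .
\]
The NEC for $l_-$ now yields
\[
0\le\bRic(l_-,l_-)=\bRic(l_+,l_+)-4J(\nu)=-4|A|^2 .
\]
Hence $A=0$, $J(\nu)=0$, and $K$ has the form \eqref{form}. Finally, both $l_+$ and $l_-$ minimize $\bRic(l,l)$ on the null cone. Therefore $\bRic(l_\pm,Y)=0$ for $Y\in T\Sigma$, and so $J(Y)=0$.
\end{proof}

Next we produce such hypersurfaces through a dense set of points.

\begin{proposition}\label{foliation}
Every infinite normal covering $\tM$ carries a Lipschitz unit vector field $\nu$ with the following properties.
\begin{enumerate}
\item $\nu^\perp$ is tangent to a foliation by complete totally geodesic hypersurfaces, and \eqref{form} holds on $\tM$.
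\item Along any geodesic $\beta$, the function $\langle\beta',\nu\rangle$ vanishes identically or has no zero. For a geodesic loop it vanishes identically.
\item The leaves that are components of boundaries of minimizing sets have dense union.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a divergence-free limit.} Let $B_j$ be the ball of radius $j$ about $p$. Fix $j$, and choose $\varphi\in C_c^\infty(\tM)$ with $\varphi\ge0$, $\varphi\ge b_j>0$ on $B_j$, and $\sum_{\gamma\in G}\varphi\circ\gamma^{-1}=1$. For a finite set $F\subset G$ put $\psi_F=\sum_{\gamma\in F}\varphi\circ\gamma^{-1}$. Then $\int\psi_F=|F|\Vol(M)$. As $G$ is amenable, we can make $|F|^{-1}\int|\nabla\psi_F|$ arbitrarily small by taking $F$ to be a F\o lner set. Given $T$, we can also translate $F$ so that $\psi_F$ is supported in $\OO$.

By Proposition \ref{div}, $m=\kappa_T\,dv-\dv X$ is a nonnegative measure on $\OO$. Since $|X|=1$,
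\[
b_j\sum_{\gamma\in F}m(\gamma B_j)\le\int\psi_F\,dm\le\kappa_T|F|\Vol(M)+\int|\nabla\psi_F| .
\]
Recall that $\kappa_T\to0$. So we can choose $T_j\ge j$ and $\gamma_j\in G$ with $\gamma_jB_j\subset\OO$ such that the function $\rho_j=\rho\circ\gamma_j$, built with $T=T_j$, satisfies
\begin{equation}\label{small}
|\dv X_j|(B_j)\le\frac1j,\qquad X_j=\frac{\nabla\rho_j}{|\nabla\rho_j|}.
\end{equation}
Lemma \ref{front} holds for $\rho_j$ at the points of $B_j$. Along a subsequence, $X_j$ converges weakly-$*$ on compact sets to a vector field $X_\infty$ with $|X_\infty|\le1$ and $\dv X_\infty=0$.

\smallskip
\emph{Step 2: nested minimizing sets.} Let $\mu$ be a probability measure on $\tM$ with smooth positive density. The level sets of $\rho_j$ in $B_j$ are null sets, because $\nabla\rho_j\ne0$ almost everywhere. So for each rational $\sigma\in(0,1)$ there is a least number $s_{j,\sigma}$ such that $E_{j,\sigma}=\{\rho_j<s_{j,\sigma}\}$ satisfies $\mu(E_{j,\sigma}\cap B_j)=\sigma\mu(B_j)$. These sets increase with $\sigma$.

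Let $\zeta\in C_c^\infty(B_j)$ with $0\le\zeta\le1$. Let $w$ be a nonincreasing Lipschitz function of $\rho_j$ with values in $[0,1]$. Then $\nabla w=-|\nabla w|X_j$, and \eqref{small} gives
\[
\int\zeta|\nabla w|\le\int w\langle X_j,\nabla\zeta\rangle+\frac1j .
\]
Let $w$ increase to $\one_{E_{j,\sigma}}$. We see that the sets $E_{j,\sigma}$ have locally bounded perimeter, uniformly in $j$. Along a diagonal subsequence, $E_{j,\sigma}\to E_\sigma$ in $L^1_{loc}$ for every rational $\sigma$. The limits are nested, $\mu(E_\sigma)=\sigma$, and
\[
\int\zeta\,d|D\one_{E_\sigma}|\le\int_{E_\sigma}\langle X_\infty,\nabla\zeta\rangle .
\]
Suppose that $E'$ agrees with $E_\sigma$ outside a compact set, and take $\zeta=1$ near that set. The right side is unchanged if $E_\sigma$ is replaced by $E'$. It is then at most $\int\zeta\,d|D\one_{E'}|$, since $\dv X_\infty=0$ and $|X_\infty|\le1$. Thus $E_\sigma$ is minimizing.

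The union $\mathcal D$ of the boundaries $S_\sigma=\partial E_\sigma$ is dense. Otherwise there is a ball $B$ such that each $E_\sigma$ either contains $B$ or misses it, up to a null set. The first case is impossible for $\sigma$ near $0$, and the second for $\sigma$ near $1$. Then $\sigma\mapsto\mu(E_\sigma)$ has a jump of size at least $\mu(B)$, contradicting $\mu(E_\sigma)=\sigma$.

\smallskip
\emph{Step 3: the boundaries are totally geodesic.} Let $x\in S_\sigma$. There are points $x_j\to x$ on the topological boundary of $E_{j,\sigma}$, and $\rho_j(x_j)=s_{j,\sigma}$. Let $v_j$ be the vector given by Lemma \ref{front} at $x_j$. We may assume that $v_j\to v$. Fix $0<s<\ell$. By \eqref{dini}, for large $j$ we have $I^+(\eta_{v_j}(s))\cap\tM\subset E_{j,\sigma}$. The relation $I^+$ is open, so in the limit
\begin{equation}\label{inside}
I^+(\eta_v(s))\cap\tM\subset E_\sigma\quad\text{up to a null set.}
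\end{equation}
For small $s$, the left side is a smooth domain with outer normal $v$ at $x$. By Lemma \ref{gmt}(1), $S_\sigma$ is a smooth minimal hypersurface near $x$, and its outer unit normal $\nu(x)$ equals $v$.

If $\eta_v$ had a focal point of $S_\sigma$ before some $s<\ell$, then the open set in \eqref{inside} would contain a point of $S_\sigma$. This is impossible. By Proposition \ref{inf}, $S_\sigma$ is totally geodesic and \eqref{form} holds along it. Its components are complete, since $S_\sigma$ is a closed subset of $\tM$.

\smallskip
\emph{Step 4: the foliation.} There is $r_0>0$ such that, for all $\sigma$ and all $x\in S_\sigma$, the set $E_\sigma\cap B_{r_0}(x)$ is the half-ball
\[
\exp_x\{Y:|Y|<r_0,\ \langle Y,\nu(x)\rangle<0\}
\]
up to a null set. Suppose not, and take a sequence of counterexamples with radii tending to zero. Translate them by $G$ so that the points and the normals converge. By Lemma \ref{gmt}(2), the sets subconverge to a minimizing set. This set inherits \eqref{inside}, so its boundary is smooth at the limit point. Near that point the boundaries in the sequence are single totally geodesic graphs, which is a contradiction.

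Now let $x\in S_\sigma$ and $x'\in S_{\sigma'}$ be close, with $\sigma\le\sigma'$. On $B_{r_0/2}(x)$, the half-ball at $x$ is contained in the half-ball at $x'$. Moreover, $\exp_{x'}^{-1}\circ\exp_x$ differs from parallel transport by $O(d(x,x'))$ on vectors of length at most $r_0/2$. Hence $\nu(x)$ and $\nu(x')$ differ by $O(d(x,x'))$, uniformly. So $\nu$ is well defined on $\mathcal D$ and extends to a Lipschitz unit vector field on $\tM$.

By continuity, at every point $x$ the disc $\exp_x\{Y\perp\nu(x):|Y|<r_0\}$ is totally geodesic and orthogonal to $\nu$, and \eqref{form} holds. This proves (1), (3), and the first assertion of (2).

Finally, suppose that a geodesic loop is transverse to the foliation, say with $\langle\beta',\nu\rangle>0$. Since $\mathcal D$ is dense, the loop meets some $S_\sigma$. It leaves $E_\sigma$ at every point where it meets $S_\sigma$. A closed curve cannot do this, and (2) follows.
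\end{proof}

In an infinite cyclic cover the foliation is a product.

\begin{lemma}\label{cyclic}
Suppose that $G\cong\Z$. Then $\tM$ is isometric to $(\R\times\Sigma,\phi^2dt^2+g_\Sigma)$, where $\Sigma$ is closed, $\phi$ is a smooth positive function, and the leaves are the sets $\{t\}\times\Sigma$. The group $G$ permutes the leaves freely. A finite cover of $M$ is diffeomorphic to $S^1\times\Sigma$, in such a way that the leaves project to the fibers.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $G$. Choose a smooth function $y$ on $\tM$ with $y\circ\gamma=y+1$ and with $0$ as a regular value. Let $A_0$ be the area of $\{y=0\}$. Compare $E_\sigma$ with $E_\sigma\setminus\{|y|\le k\}$ and let the integer $k$ tend to infinity. This shows that $S_\sigma$ has area at most $2A_0$. Each point of $S_\sigma$ is the center of a disc of radius $r_0$ in $S_\sigma$. So the components of all the $S_\sigma$ have intrinsic diameter at most a constant $D_0$. By density, the leaf through any point $x$ equals $\exp_x\{Y\perp\nu(x):|Y|\le D_0\}$, and it is compact.

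Let $\Sigma$ be a leaf. Nearby leaves are embedded coverings of $\Sigma$ in a trivial collar, so they are graphs. They are minimal and disjoint from $\Sigma$. By the Harnack inequality, their normalized heights subconverge to a positive Jacobi field. Lemma \ref{cmc} now shows that the foliation is smooth. Its leaves are therefore the fibers of a proper submersion $t:\tM\to\R$. Since they are totally geodesic, the orthogonal trajectories identify them isometrically. This gives the form of the metric.

The image of a leaf under $\gamma$ is compact and totally geodesic. It is tangent to a leaf at a maximum point of $t$, so it is a leaf. Hence $\gamma$ acts as the product of a diffeomorphism of $\R$ and an isometry of $\Sigma$. The action of $G$ on $\R$ is free, because an infinite group of deck transformations cannot preserve a compact set. So $M$ is the mapping torus of an isometry of $\Sigma$. The isometry group of $\Sigma$ is a compact Lie group, so a power of this isometry is isotopic to the identity.
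\end{proof}

We can now prove the rigidity theorem.

\begin{theorem}\label{rigid}
Suppose that $\pi_1(M)$ is infinite and $c=n/\ell$. Then $\pi_1(M)$ is amenable, and:
\begin{enumerate}
\item The universal cover of $M$ is foliated by complete totally geodesic hypersurfaces with Lipschitz unit normal $\nu$, and \eqref{form} holds.
\item If $a\not\equiv0$, a finite cover of $M$ is diffeomorphic to $S^1\times\Sigma$ with $\Sigma$ closed and simply connected.
\item If $n=2$, then $M$ is finitely covered by $S^1\times S^2$, or $M$ is flat and $K=\frac c2\,g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Amenability was noted after \eqref{eq}, and (1) is Proposition \ref{foliation}. Taking the trace in \eqref{form} shows that $a$ is a smooth function on $M$. Where $a>0$, the tensor $K$ determines $\nu$ up to sign.

\smallskip
\emph{Proof of (2).} We first find a finite cover with positive first Betti number. On the universal cover, consider the Lipschitz $1$-form $\alpha=a\,\nu^\flat$. Almost everywhere, $\nabla_Y\nu=0$ for $Y\perp\nu$. Hence $\dv\nu=0$ and $d\nu^\flat=\nu^\flat\wedge(\nabla_\nu\nu)^\flat$. By \eqref{codazzi} and \eqref{form},
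\[
\nabla a=\nu(a)\,\nu+a\,\nabla_\nu\nu .
\]
It follows that $d\alpha=da\wedge\nu^\flat+a\,d\nu^\flat=0$.

Let $\gamma\in\pi_1(M)$. On $U=\{a>0\}$ we have $\gamma^*\nu=\epsilon\,\nu$ with a locally constant sign $\epsilon$. Fix $x\in U$. Almost every $x'\in U$ is joined to $x$ by a geodesic $\beta$ that is not orthogonal to $\nu(x)$. By Proposition \ref{foliation}(2), both $\langle\beta',\nu\rangle$ and $\langle\beta',\gamma^*\nu\rangle$ have constant sign. So $\epsilon(x')=\epsilon(x)$, and $\epsilon$ is constant on $U$. Thus $\gamma^*\alpha=\pm\alpha$, and $\alpha$ descends to a cover $M'$ of $M$ of degree at most two.

Suppose that $\alpha=dP$ on $M'$. By Proposition \ref{foliation}(2), the $C^1$ function $P$ is monotone along every geodesic. By Poincar\'e recurrence for the geodesic flow, it is constant along almost every geodesic. Then $\alpha=0$, which contradicts $a\not\equiv0$. Hence $b_1(M')>0$.

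Apply Lemma \ref{cyclic} to an infinite cyclic cover of $M'$. We obtain a finite cover $S^1\times\Sigma$ of $M$ whose fibers are totally geodesic and satisfy \eqref{form}. It remains to show that $\pi_1(\Sigma)$ is finite. If not, then $S^1\times\tilde\Sigma$ is an infinite normal covering of $S^1\times\Sigma$, where $\tilde\Sigma$ is the universal cover of $\Sigma$. Let $\nu'$ be the vector field that Proposition \ref{foliation} provides on it. Take a point $x$ with $a(x)>0$. Then $\nu'(x)$ is normal to the fiber through $x$. Let $\beta$ be a geodesic loop at $x$ in the homotopy class of the factor $S^1$. By Proposition \ref{foliation}(2), $\beta$ is tangent to the fiber at $x$, so it lies in that fiber. But the fiber is simply connected and $\beta$ is not contractible. This contradiction proves (2).

\smallskip
\emph{Proof of (3).} A closed $3$-manifold with infinite fundamental group has a finite cover with $b_1>0$ \cite{Agol,AFW}. By Lemma \ref{cyclic}, a finite cover of $M$ is $S^1\times\Sigma$, and we may take $\Sigma$ orientable. Since $\pi_1(\Sigma)$ is amenable, $\Sigma$ is a sphere or a torus. In the second case $a\equiv0$ by (2), and it remains to show that $g$ is flat. We may assume that $M=T^3$.

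Fix a point $x$ of the universal cover. Each primitive class $\xi\in H^1(M;\Z)$ defines an infinite cyclic cover. Lift the function $t$ of Lemma \ref{cyclic} to a function $t_\xi$ on the universal cover, and let $\nu_\xi$ be the unit normal of its level set at $x$. That level set is totally geodesic, so $\nu_\xi$ is an eigenvector of the Ricci tensor of $g$, by the Codazzi equation.

For $\gamma\in\pi_1(M)$, let $w_\gamma$ be the initial vector of a geodesic from $x$ to $\gamma x$. Along this geodesic, $t_\xi$ is constant or strictly monotone. Also, $t_\xi(\gamma x)=t_\xi(x)$ exactly when $\xi(\gamma)=0$. Hence
\[
\langle w_\gamma,\nu_\xi\rangle=0\iff\xi(\gamma)=0 .
\]
If $\xi_1,\xi_2,\xi_3$ are linearly independent, choose $\gamma_1,\gamma_2,\gamma_3$ with $\xi_i(\gamma_k)\ne0$ exactly for $i=k$. The matrix $\langle w_{\gamma_k},\nu_{\xi_i}\rangle$ is then diagonal and invertible, so the vectors $\nu_{\xi_i}$ are linearly independent.

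Now take four primitive classes, any three of which are independent. They give four eigenvectors of the Ricci tensor at $x$, any three of which are independent. So the Ricci tensor is a multiple of $g$ at $x$. As $x$ is arbitrary and the dimension is three, $g$ has constant sectional curvature. On the torus, this constant is zero.
\end{proof}

\end{document}
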